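\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\bf Unique continuation and boundary quotients of $p$-harmonic functions for $p$ near $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $p$-harmonic functions in $\bR^n$, $n\ge3$. If the energy has doubling constant $e^N$ on a single ball and $|p-2|\le c/N$, we prove doubling inequalities at all smaller scales, and hence strong unique continuation. We also prove that every NTA domain has an interval of exponents around $2$ for which quotients of positive $p$-harmonic functions are H\"older continuous up to the boundary and Martin functions are unique. Neither question is settled here for all $p$.
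\end{abstract}

\noindent{\bf 2020 MR subject classification:} 35J92, 35B60, 31C45

\section{Introduction}

In \cite{BI,Ma}, Bojarski and Iwaniec, and Manfredi, showed that a nonconstant solution of
$$
\dv(|\nabla u|^{p-2}\nabla u)=0
$$
in a plane domain has a quasiregular gradient, and so has isolated critical points. Strong unique continuation and the strong comparison principle follow. When $n\ge3$ and $p\ne2$, both properties are long-standing open problems; see \cite{GM,SC}. The linear theory of \cite{GL} does not apply, since the coefficients of the equation are not Lipschitz at critical points, and unique continuation can fail for H\"older coefficients \cite{Mi}. Granlund and Marola \cite{GM} obtained unique continuation from open sets under the assumption that a frequency function is locally bounded. Strong unique continuation for axially symmetric solutions is treated in \cite{Ax}. For $p$ near $2$, recent papers such as \cite{LL,Sh} study the regularity of the gradient.

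Here we show that, when $p$ is near $2$, a bound at one scale is enough, in every dimension and without any symmetry. For $N\ge1$, write $u\in\cI_N(x,\rho)$ if $u$ is $p$-harmonic in $B(x,6\rho)$ and
\begin{equation}\label{e:index}
0<\int_{B(x,6\rho)}|\nabla u|^p\le e^N\int_{B(x,\rho)}|\nabla u|^p<\infty .
\end{equation}

\begin{thm}\label{t:uc}
Let $3/2\le p\le3$ and $u\in\cI_N(0,1)$. There are positive constants $c_1,c_2,C$, depending only on $n$, with the following properties.\\
(1) If $|p-2|\le c_1/N$, then for all $x\in B(0,1)$ and $0<r\le1$,
\begin{equation}\label{e:doub}
\int_{B(x,2r)}|\nabla u|^p\le e^{CN}\int_{B(x,r)}|\nabla u|^p,\qquad
\int_{B(x,r)}|\nabla u|^p\ge\Big(\frac r4\Big)^{CN}\int_{B(0,1)}|\nabla u|^p .
\end{equation}
Hence $u-u(x)$ does not vanish to infinite order at $x$. Moreover, the critical set of $u$ in $B(0,1)$ has measure zero.\\
(2) Without the assumption of (1), the inequalities (\ref{e:doub}) hold for all $x\in B(0,1)$ and all $r\in(0,1]$ such that $(p-2)^2N\log(10/r)\le c_2$.\\
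(3) There is $\eps=\eps(n,N)>0$ such that if $|p-2|\le\eps$ and $v\ge u$ is any $p$-harmonic function in $B(0,1)$, then either $v\equiv u$ or $v>u$ in $B(0,1)$.
\end{thm}

\begin{remark}
(1) Suppose that $p$-harmonic functions $u_p$ converge locally uniformly, as $p\to2$, to a nonconstant harmonic function in a domain. By Lemma \ref{l:std}, the number $N$ stays bounded on each fixed small ball. So on any compact subset, Theorem \ref{t:uc} applies to $u_p$ for all $p$ close to $2$.\\
(2) The theorem falls short of a full solution of the unique continuation problem, because the range of $p$ shrinks as $N$ grows. For a fixed $p\ne2$ it does not exclude a counterexample of very high frequency.
\end{remark}

Our second subject is the boundary behaviour of positive solutions. Jerison and Kenig \cite{JK} proved that in a non-tangentially accessible (NTA) domain, the quotient of two positive harmonic functions vanishing on a piece of the boundary is H\"older continuous up to that piece. They also proved that each boundary point carries only one Martin function. Lewis and Nystr\"om \cite{LN1,LN2,LN3} extended the first result to $p$-harmonic functions in Lipschitz and in Reifenberg flat domains, and the second to classes such as convex and $C^1$ domains. Their method rests on the estimate $|\nabla u|\asymp u/\dist(\cdot,\partial\Omega)$. This estimate fails in general NTA domains, where critical points can accumulate at the boundary. Recently Hara \cite{H1} proved the boundary Harnack inequality, that is, the boundedness of the quotient, in uniform domains; see also \cite{H2}. Continuity of the quotient needs in addition some control of differences of solutions across critical points. Our doubling estimates provide it.

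Let $\Omega\subset\bR^n$ be a bounded domain, $M\ge1$, and $d(x)=\dist(x,\partial\Omega)$. We say that $\Omega$ is $M$-NTA if:
\begin{itemize}
\item[(i)] any $x,x'\in\Omega$ are joined by a curve of length at most $M|x-x'|$, each point $\xi$ of which has arclength distance at most $Md(\xi)$ from the nearer endpoint;
\item[(ii)] for $z\in\partial\Omega$ and $0<r\le\diam\Omega$, the set $B(z,r)\setminus\Omega$ contains a ball of radius $r/M$.
\end{itemize}
Condition (i) says that $\Omega$ is uniform. Every bounded NTA domain in the sense of \cite{JK} is $M$-NTA for some $M$. For $z\in\partial\Omega$, let $\cP(z,R)$ be the set of positive $p$-harmonic functions in $\Omega\cap B(z,R)$ which vanish continuously on $\partial\Omega\cap B(z,R)$.

\begin{thm}\label{t:bd}
There are positive constants $\eps,\beta,C,\Lambda_*$, depending only on $n$ and $M$, such that the following hold for every $M$-NTA domain $\Omega$, every $z\in\partial\Omega$ and $|p-2|\le\eps$.\\
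(1) If $0<r\le\diam\Omega/\Lambda_*$ and $u,v\in\cP(z,\Lambda_*r)$, then
$$
\Big|\log\frac{u(x)}{v(x)}-\log\frac{u(x')}{v(x')}\Big|\le C\Big(\frac{|x-x'|}{r}\Big)^\beta,\qquad x,x'\in\Omega\cap B(z,r).
$$
(2) If $u,v$ are positive $p$-harmonic functions in $\Omega$ which vanish continuously on $\partial\Omega\setminus\{z\}$, then $u/v$ is constant.
\end{thm}

\begin{remark}
Theorem \ref{t:bd} needs no flatness of the boundary and no frequency bound on $u$ or $v$. However, the interval of exponents depends on $M$, and we prove nothing outside it.
\end{remark}

Section 2 collects known estimates and derives a first order inequality for the field $|\nabla u|^{(p-2)/2}\nabla u$. Section 3 obtains doubling from a Carleman estimate, and then a Harnack inequality for differences of solutions. Section 4 contains the lower bounds near the boundary. Theorems \ref{t:uc} and \ref{t:bd} are proved in Sections 5 and 6.

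We always assume $3/2\le p\le3$. The letters $c$ and $C$ stand for positive constants which may change from line to line and never depend on $p$. In Sections 2, 3 and 5 they depend only on $n$, unless we say otherwise. In Sections 4 and 6 they may also depend on $M$. We write $(g)_E$ for the mean of $g$ over $E$, and $w^-=\max\{-w,0\}$.

\section{Some basic properties}

We begin with classical estimates; see \cite{DB,Le,HKM}, and \cite{BI,Sa} for the Sobolev regularity. The constants produced by their proofs stay bounded for $3/2\le p\le3$.

\begin{lemma}\label{l:std}
Let $u$ be $p$-harmonic in $B(x,2r)$. Then $u$ is $C^1$, it is smooth where $\nabla u\ne0$, and $|\nabla u|^{(p-2)/2}\nabla u\in W^{1,2}_{loc}$. Moreover,
\begin{equation}\label{e:sup}
\sup_{B(x,r)}|\nabla u|^p\le C(|\nabla u|^p)_{B(x,2r)},\qquad
(|\nabla u|^p)_{B(x,r)}\le Cr^{-p}\sup_{B(x,2r)}|u|^p .
\end{equation}
If $u\ge0$, then $\sup_{B(x,r)}u\le C\inf_{B(x,r)}u$.
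\end{lemma}

Regard $\bR^n$ as a subspace of its exterior algebra $\mathbb E$. Let $\gamma_j$ be exterior multiplication by $e_j$ minus interior multiplication by $e_j$. The $\gamma_j$ are skew-symmetric and satisfy $\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. Put
$$
\gamma(\xi)=\sum_j\xi_j\gamma_j,\qquad D=\sum_j\gamma_j\partial_j .
$$
Then $|\gamma(\xi)e|=|\xi||e|$ for $e\in\mathbb E$, and $D^2=-\Delta$. For a vector field $V$ we have $DV=\curl V-\dv V$, where $\curl V=\sum_{j<k}(\partial_jV_k-\partial_kV_j)e_j\wedge e_k$. The next lemma is the analogue in $\bR^n$ of the distortion inequality of \cite{BI}.

\begin{lemma}\label{l:dirac}
Let $u$ be $p$-harmonic, $V=|\nabla u|^{(p-2)/2}\nabla u$ and $\mu=(p-2)/p$. Then $|V|^2=|\nabla u|^p$, and
$$
|DV|\le|\mu|\,|\nabla V|\quad\hbox{a.e.}
$$
\end{lemma}
\pf On $\{V=0\}$ we have $\nabla V=0$ a.e. On the open set $\{V\ne0\}$, put $\nu=V/|V|$. There $\nabla u=|V|^{-\mu}V$ has zero curl, and $|\nabla u|^{p-2}\nabla u=|V|^\mu V$ has zero divergence. So
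$$
\curl V=\mu\,\nabla|V|\wedge\nu,\qquad \dv V=-\mu\,\nabla|V|\cdot\nu .
$$
Therefore $|DV|=|\mu|\,\big|\nabla|V|\big|\le|\mu||\nabla V|$. \qed

We also need the well known polar form of $D$. Set
$$
E=\sum_jy_j\partial_j,\qquad \Gamma=\sum_{j<k}\gamma_j\gamma_k(y_j\partial_k-y_k\partial_j).
$$

\begin{lemma}\label{l:polar}
We have $|y||DW|=|(E-\Gamma)W|$ for $\mathbb E$-valued functions $W$. The operator $\Gamma$ is symmetric on $L^2(S^{n-1};\mathbb E)$ and has an orthonormal basis of eigenfunctions with integer eigenvalues. The Laplacian of the sphere is $\Delta_S=-\Gamma(\Gamma+n-2)$.
\end{lemma}
\pf The anticommutation relations give $\gamma(y)D=\Gamma-E$ and $D\gamma(y)=-n-E-\Gamma$. The first identity proves the first assertion, and shows that $D=\gamma(y)|y|^{-2}(E-\Gamma)$. Using the second, and the fact that $E$ commutes with $\Gamma$,
$$
|y|^2\Delta=-|y|^2D^2=(E+\Gamma+n-2)(E-\Gamma)=E^2+(n-2)E-\Gamma(\Gamma+n-2).
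$$
This identifies $\Delta_S$. Each term of $\Gamma$ is a product of two commuting skew-symmetric operators, so $\Gamma$ is symmetric. It preserves the finite dimensional space of spherical harmonics of degree $k$. An eigenvalue $\lambda$ on this space satisfies $\lambda(\lambda+n-2)=k(k+n-2)$, so $\lambda=k$ or $\lambda=2-n-k$. \qed

Let $u,v$ be $p$-harmonic with $\nabla u\ne0$ a.e., and let $A(\xi)=|\xi|^{p-2}\xi$. Then $w=u-v$ is a weak solution of
\begin{equation}\label{e:lin}
\dv(a\nabla w)=0,\qquad a=\int_0^1A'\big((1-t)\nabla v+t\nabla u\big)\,dt .
\end{equation}
The matrix $a$ is symmetric. Its eigenvalues lie between $\sigma/C_0$ and $C_0\sigma$, where $C_0$ is an absolute constant and
\begin{equation}\label{e:weight}
\sigma=\max\{|\nabla u|,|\nabla v|\}^{p-2}.
\end{equation}
We shall treat (\ref{e:lin}) with the following known results. Part (1) combines \cite{St} and \cite{Jo}. Part (2) follows from the John--Nirenberg inequality and the Harnack and weak Harnack inequalities for $A_2$ weights \cite{FKS}, \cite[Theorems 3.59 and 6.2]{HKM}.

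\begin{lemma}\label{l:bmo}
(1) Let $G$ be a domain satisfying (i), and let $K\ge1$. Suppose that $f$ has mean oscillation at most $1$ on every cube $Q\subset G$ with $K\diam Q\le\dist(Q,\partial G)$. Then $f$ has an extension to $\bR^n$ with BMO norm at most $C(n,M,K)$.\\
(2) There is $c_*=c_*(n)>0$ with the following property. Suppose that $\|\log\sigma\|_{BMO(\bR^n)}\le c_*$, and that $a$ is a measurable symmetric matrix with eigenvalues in $[\sigma/C_0,C_0\sigma]$. Let $w\ge0$ be locally Lipschitz in $B(x,2s)$. If $\dv(a\nabla w)=0$, then $\sup_{B(x,s)}w\le C\inf_{B(x,s)}w$. If $\dv(a\nabla w)\le0$ and $w\ge m$ on a ball of radius $s/M$ contained in $B(x,s)$, then $w\ge c(n,M)m$ on $B(x,s)$.
\end{lemma}

Finally let $\Omega$ be $M$-NTA. Condition (i) has three consequences.
\begin{itemize}
\item[(G1)] If $d(x),d(x')\ge s$, then $d\ge s/(M+1)$ along the curve in (i). This curve is covered by a chain of at most $C(M,K)(1+\log(1+|x-x'|/s))$ balls $B(\xi,d(\xi)/K)$.
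\item[(G2)] From each $x\in\Omega$ there starts a curve $\xi(t)$, $0\le t\le\diam\Omega/6$, parametrized by arclength, with $d(\xi(t))\ge t/M$. To see this, join $x$ to a point at distance at least $\diam\Omega/3$.
\item[(G3)] For $y\in\partial\Omega$ and $0<r\le\diam\Omega$, there is a point $a_r(y)\in\Omega\cap B(y,r)$ with $d(a_r(y))\ge r/(6M)$. This follows from (G2).
\end{itemize}
We quote the Carleson estimate \cite{AS}, combined with boundary H\"older continuity \cite[Theorem 6.44]{HKM}. Their constants depend on $p$ only through those of the Harnack and weak Harnack inequalities.

\begin{lemma}\label{l:carl}
There are $\Lambda_0\ge1$, $\alpha>0$ and $C$, depending only on $n$ and $M$, such that if $y\in\partial\Omega$, $0<r\le\diam\Omega/\Lambda_0$ and $u\in\cP(y,\Lambda_0r)$, then
$$
u(x)\le C(d(x)/r)^\alpha u(a_r(y)),\qquad x\in\Omega\cap B(y,r).
$$
\end{lemma}

\section{Carleman and doubling estimates}

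Carleman estimates for the Dirac operator with exponents chosen away from the spectrum of $\Gamma$ are classical, see for example \cite{DO}. So is the convexification of the weight, see \cite{KT}. We include the proof, because we need the dependence of the gradient bound on $\tau$.

For a function $\varphi$ on $\bR$, put
$$
\omega(s)=s^{-n}e^{-2\varphi(\log s)},\qquad \|G\|_\omega^2=\int_{\bR^n}\omega(|y|)|G(y)|^2dy .
$$

\begin{lemma}\label{l:carleman}
Let $0<r\le1$, $L=\log(10/r)$, and let $\tau\ge n$ with $\tau\in\bZ+\frac12$. Let $W\in W^{1,2}(\bR^n;\mathbb E)$ be supported in $\{r/2\le|y|\le5\}$. Then
\begin{equation}\label{e:carleman}
\|W\|_\omega\le K\big\||y|DW\big\|_\omega,\qquad
\big\||y|\nabla W\big\|_\omega\le C\tau K\big\||y|DW\big\|_\omega
\end{equation}
in each of the following cases:\\
(a) $\varphi(t)=\tau t$ and $K=2$;\\
(b) $\varphi'(t)=\tau\big(1+(\log5-t)/L\big)$ and $K=(L/\tau)^{1/2}$.
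\end{lemma}
\pf By approximation we may take $W$ smooth. Write $y=e^t\theta$ with $\theta\in S^{n-1}$, so that $E=\partial_t$ and $|y|^{-n}dy=dt\,d\theta$. Let $f=e^{-\varphi}W$, and let $\|\cdot\|$ be the norm of $L^2(dt\,d\theta)$. By Lemma \ref{l:polar} and an integration by parts,
\begin{align*}
I:=\big\||y|DW\big\|_\omega^2&=\|\partial_tf+(\varphi'-\Gamma)f\|^2\\
&=\|\partial_tf\|^2+\|(\varphi'-\Gamma)f\|^2-\iint\varphi''|f|^2\,dt\,d\theta .
\end{align*}
In case (a), the second term is at least $\frac14\|f\|^2$, since $\Gamma$ has integer spectrum. In case (b), the third term equals $(\tau/L)\|f\|^2$. So $\|f\|^2\le K^2I$ in both cases, which is the first inequality.

In both cases $\varphi''\le0$, and $\tau\le\varphi'\le2\tau$ on the support of $f$. Hence
\begin{align*}
\big\||y|\nabla W\big\|_\omega^2&=\|\partial_tf+\varphi'f\|^2+\langle\Gamma(\Gamma+n-2)f,f\rangle\\
&\le C\big(\|\partial_tf\|^2+\|(\varphi'-\Gamma)f\|^2+\tau^2\|f\|^2\big)\le C(1+\tau^2K^2)I .
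\end{align*}
Since $\tau K\ge1$, the second inequality follows. \qed

\begin{prop}\label{p:doub}
There are $c_1,c_2>0$ with the following property. Let $u\in\cI_N(0,1)$, $x\in B(0,1)$ and $H(s)=\int_{B(x,s)}|\nabla u|^p$. Let $0<r\le1$, and suppose that
$$
|p-2|N\le c_1\qquad\hbox{or}\qquad(p-2)^2N\log(10/r)\le c_2 .
$$
Then $H(2r)\le e^{CN}H(r)$. Moreover, $H(5)\le e^NH(2)$.
\end{prop}
\pf Since $B(0,1)\subset B(x,2)$ and $B(x,5)\subset B(0,6)$, the last assertion follows from (\ref{e:index}). Take $x$ as the origin of the variable $y$. Choose $\tau\in\bZ+\frac12$ with
$$
N+n+6\le\tau<N+n+7,
$$
so that $\tau\le CN$. We shall take $c_2\le c_1^2$.

If $|p-2|N\le c_1$, we use case (a) of Lemma \ref{l:carleman}. Then $|\mu|\tau K\le Cc_1$. Otherwise we use case (b). Then $|\mu|\tau K=|\mu|(\tau L)^{1/2}\le Cc_2^{1/2}$, and also
$$
L\le\frac{c_2}{(p-2)^2N}\le\frac{c_2N}{c_1^2}\le\tau .
$$
So, if $c_1$ and $c_2$ are small, in both cases we have $K\le2$, and the second constant in (\ref{e:carleman}) satisfies $|\mu|\cdot C\tau K\le\frac12$.

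Let $\eta$ be the piecewise linear function of $|y|$ which equals $1$ on $[r,4]$ and vanishes off $[r/2,5]$. Then $|y||\nabla\eta|\le5$. Let $V$ be as in Lemma \ref{l:dirac}, and put $W=\eta V$. By that lemma,
$$
|DW|\le|\mu||\nabla W|+2|\nabla\eta||V| .
$$
The second inequality of (\ref{e:carleman}) lets us absorb the first term on the right. This gives $\big\||y|DW\big\|_\omega\le4\big\||y||\nabla\eta|V\big\|_\omega$. Since $\omega$ is decreasing on $[r/2,5]$, the first inequality of (\ref{e:carleman}) now yields
$$
\int_{r\le|y|\le4}\omega(|y|)|V|^2\le1600\big(\omega(r/2)H(r)+\omega(4)H(5)\big).
$$
The left side is at least $\omega(2r)(H(2r)-H(r))$, and also at least $\omega(2)(H(2)-H(r))$. Adding these two bounds,
$$
\omega(2r)H(2r)+\omega(2)H(2)\le3202\,\omega(r/2)H(r)+3200\,\omega(4)e^NH(2).
$$
As $\varphi'\ge\tau$, we have $\omega(4)\le4^{-\tau}\omega(2)$, and $3200\cdot4^{-\tau}e^N\le1$ by the choice of $\tau$. So the last term is at most $\omega(2)H(2)$, and it can be cancelled. As $\varphi'\le2\tau$, we have $\omega(r/2)\le4^{n+4\tau}\omega(2r)$. Therefore $H(2r)\le3202\cdot4^{n+4\tau}H(r)\le e^{CN}H(r)$. \qed

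As in \cite{GL}, doubling at all scales controls the size of the set where the gradient is small.

\begin{lemma}\label{l:log}
Let $u\in\cI_N(0,1)$ and $|p-2|N\le c_1$. Then for every cube $Q\subset B(0,1)$,
$$
\Big(\big|\log|\nabla u|-\log\sup_Q|\nabla u|\big|\Big)_Q\le C(n,N).
$$
\end{lemma}
\pf Put $g=|\nabla u|^p$ and $m(Q)=\sup_Qg$. By (\ref{e:sup}) and Proposition \ref{p:doub}, there is $K=K(n,N)\ge1$ such that
$$
0<m(Q)\le K(g)_{Q'}
$$
for each cube $Q\subset B(0,1)$ and each dyadic child $Q'$ of $Q$. Hence $m(Q')\ge m(Q)/K$ and $(g)_Q\ge m(Q)/K$. The latter implies that $\{g\ge m(Q)/(2K)\}$ has measure at least $|Q|/(2K)$ in $Q$.

Consider the maximal dyadic subcubes $R$ of $Q$ with $m(R)<m(Q)/(2K)$. Their total measure is at most $(1-\frac1{2K})|Q|$. Since $g$ is continuous, they cover $Q\cap\{g<m(Q)/(2K)\}$ up to a null set. By maximality, $m(R)\ge m(Q)/(2K^2)$. Induction on $j$ gives
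$$
\big|Q\cap\{g<(2K^2)^{-j}m(Q)\}\big|\le\Big(1-\frac1{2K}\Big)^j|Q|,\qquad j\ge0 .
$$
Summing over $j$ proves the lemma. \qed

\begin{prop}\label{p:harnack}
There is $\eps=\eps(n,N)>0$ such that the following holds for $|p-2|\le\eps$. If $u,v\in\cI_N(x,\rho)$ and $u\ge v$ in $B(x,\rho)$, then
$$
\sup_{B(x,\rho/2)}(u-v)\le C\inf_{B(x,\rho/2)}(u-v).
$$
\end{prop}
\pf We may assume $x=0$ and $\rho=1$. By Lemma \ref{l:log} and Lemma \ref{l:bmo}(1), the functions $\log|\nabla u|$ and $\log|\nabla v|$ extend from $B(0,1)$ to functions $f_u,f_v$ on $\bR^n$ with BMO norms at most $C(n,N)$. The same kind of bound holds for $\max\{f_u,f_v\}$. The weight
$$
\sigma=\exp\big((p-2)\max\{f_u,f_v\}\big)
$$
extends (\ref{e:weight}), and $\|\log\sigma\|_{BMO}\le c_*$ if $\eps$ is small. Now apply Lemma \ref{l:bmo}(2) to (\ref{e:lin}). \qed

The class $\cI_N(x,\rho)$ is invariant under adding constants and under multiplying by positive constants. If $v$ is constant, the conclusion of Proposition \ref{p:harnack} is the ordinary Harnack inequality.

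\section{Near boundary lower bound estimates}

Let $\Omega$ be $M$-NTA, and set $\Lambda=8M(\Lambda_0+20M+2)$. The aim of this section is the following lower bound.

\begin{thm}\label{t:low}
There are $\eps>0$ and $c\in(0,1)$, depending only on $n$ and $M$, with the following property. Let $|p-2|\le\eps$, $z\in\partial\Omega$, $0<r\le\diam\Omega/\Lambda$ and $u,v\in\cP(z,\Lambda r)$. If $\lambda\ge0$ and $u\ge\lambda v$ in $\Omega\cap B(z,\Lambda r)$, then
$$
\frac{u(x)}{v(x)}-\lambda\ge c\Big(\frac{u(a_r(z))}{v(a_r(z))}-\lambda\Big),\qquad x\in\Omega\cap B(z,r).
$$
\end{thm}

We first show that the boundary condition supplies the bound (\ref{e:index}) by itself.

\begin{lemma}\label{l:anchor}
Let $K\ge2$. There are positive constants $\eps,N,K',C$, depending only on $n,M,K$, with the following property. Let $|p-2|\le\eps$, $y\in\partial\Omega$ and $0<s\le\diam\Omega/\Lambda_0$. Suppose that $u\in\cP(y,\Lambda_0s)$, and that $u$ is positive and $p$-harmonic in $\Omega\cap B(y,(\Lambda_0+10MK)s)$. Let $x\in\Omega\cap B(y,Ks)$ with $d(x)\ge s/K$, and put $\rho=s/K'$. Then $24\rho\le d(x)$, $u\in\cI_N(x,\rho)$, and
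\begin{equation}\label{e:size}
C^{-1}(u(x)/\rho)^p\le(|\nabla u|^p)_{B(x,\rho)}\le C(u(x)/\rho)^p .
\end{equation}
\end{lemma}
\pf In this proof the constants may depend on $K$. By (G1) and the Harnack inequality, $u(a_s(y))\le Cu(x)$. So Lemma \ref{l:carl} gives a constant $\kappa\in(0,1)$ such that $x'=a_{\kappa s}(y)$ satisfies $u(x')\le u(x)/2$.

By (G1), $x$ and $x'$ are joined by a curve in $B(y,3MKs)$, of length at most $2MKs$, on which $d\ge cs$. Choose $K'\ge24$ with $24/K'\le c$. Take points $x=x_0,x_1,\ldots,x_k=x'$ on the curve with $|x_j-x_{j+1}|\le\rho/2$ and $k\le C$. Then $u$ is positive and $p$-harmonic in each $B(x_j,24\rho)$.

Rescale so that $\rho=u(x)=1$. The Harnack inequality and (\ref{e:sup}) give
$$
\int_{B(x_j,6)}|\nabla u|^p\le C\qquad\hbox{for all }j .
$$
For some $i<k$ we have $|u(x_i)-u(x_{i+1})|\ge1/(2k)$. So $\sup_{B(x_i,1/2)}|\nabla u|\ge1/k$, and $\int_{B(x_i,1)}|\nabla u|^p\ge c$ by (\ref{e:sup}).

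Suppose that $\int_{B(x_j,1)}|\nabla u|^p\ge b>0$ for some $j\ge1$. Then $u\in\cI_{N_j}(x_j,1)$, with $N_j$ bounded in terms of $b$ and $C$. If $|p-2|N_j\le c_1$, Proposition \ref{p:doub} gives
$$
\int_{B(x_{j-1},1)}|\nabla u|^p\ge e^{-CN_j}\int_{B(x_{j-1},2)}|\nabla u|^p\ge e^{-CN_j}b .
$$
After at most $k$ such steps we reach $x_0$. Each step requires $|p-2|$ to be below a constant depending only on $n,M,K$. This proves the lemma. \qed

For the rest of the section, let $z,r,u,v$ be as in Theorem \ref{t:low}, and write $a_0=a_r(z)$. For $x\in\Omega\cap B(z,8Mr)$, apply Lemma \ref{l:anchor} with $K=2$, $s=d(x)$, and $y$ a boundary point nearest to $x$. This is allowed by the choice of $\Lambda$. We obtain
\begin{equation}\label{e:whit}
u,v\in\cI_N(x,d(x)/K')\qquad\hbox{for all }x\in\Omega\cap B(z,8Mr),
\end{equation}
together with (\ref{e:size}) for both functions. We take $\eps$ so small that Lemma \ref{l:log} and Proposition \ref{p:harnack} apply with this $N$.

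The idea of extending $|\nabla u|^{p-2}$ across the boundary as an $A_2$ weight is due to Lewis and Nystr\"om \cite{LN2}. Here the weight may degenerate or blow up inside $\Omega$ as well.

\begin{lemma}\label{l:decay}
If $\eps$ is small, there is $\theta\in(0,1)$ with the following property. Let $\lambda>0$ and $w=u-\lambda v$. If $y\in\partial\Omega$ and $B(y,2s)\subset B(z,3r)$, then
$$
\sup_{\Omega\cap B(y,s)}w^-\le\theta\sup_{\Omega\cap B(y,2s)}w^- .
$$
\end{lemma}
\pf Let $\zeta$ be a function with $0\le\zeta\le1$ and $|\nabla\zeta|\le2/r$, equal to $1$ on $B(z,3r)$ and supported in $B(z,4r)$. Put $b=\log(u(a_0)/r)$, and define $F=\zeta\cdot(\log|\nabla u|-b)$ on $\Omega$, with $F=0$ where $\zeta=0$.

Let $Q\subset\Omega$ be a cube which meets $B(z,4r)$ and satisfies $K'\diam Q\le\dist(Q,\partial\Omega)$. Let $x$ be its centre, $\ell=\diam Q$ and $b_Q=\log\sup_Q|\nabla u|$. Then $x\in B(z,5r)$ and $Q\subset B(x,d(x)/K')$. By (\ref{e:whit}) and Lemma \ref{l:log},
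$$
\big(\big|\log|\nabla u|-b_Q\big|\big)_Q\le C .
$$
By (\ref{e:sup}), (\ref{e:size}) and Proposition \ref{p:doub},
$$
|b_Q-\log(u(x)/d(x))|\le C(1+\log(d(x)/\ell)).
$$
By (G1) and the Harnack inequality,
$$
|\log(u(x)/d(x))-b|\le C(1+\log(5r/d(x))).
$$
Combining these three estimates,
$$
\big(|F-\zeta(x)(b_Q-b)|\big)_Q\le C+C\frac\ell r\Big(1+\log\frac{5r}\ell\Big)\le C .
$$
So Lemma \ref{l:bmo}(1) gives a function $f_u$ on $\bR^n$, with BMO norm at most $C$, which equals $\log|\nabla u|$ in $\Omega\cap B(z,3r)$. Define $f_v$ in the same way, and set
$$
\sigma=\exp\big((p-2)\max\{f_u,f_v+\log\lambda\}\big).
$$
Then $\|\log\sigma\|_{BMO}\le C|p-2|\le c_*$, uniformly in $\lambda$.

The function $w$ solves (\ref{e:lin}) in $\Omega\cap B(z,3r)$, with a matrix $a$ comparable to $\sigma$. Extend $a$ by $\sigma$ times the identity. For $t>0$, the function $w_t=\max\{w^--t,0\}$ vanishes near $\partial\Omega\cap B(z,3r)$. So its extension by zero is a locally Lipschitz subsolution in $B(z,3r)$.

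Let $m=\sup_{\Omega\cap B(y,2s)}w^-$. Then $m-w_t$ is a nonnegative supersolution in $B(y,2s)$. By (ii), it equals $m$ on a ball of radius $s/M$ inside $B(y,s)$. Lemma \ref{l:bmo}(2) gives $m-w_t\ge cm$ on $B(y,s)$. Let $t\to0$. \qed

The next lemma follows the argument of De Silva and Savin \cite{DS}.

\begin{lemma}\label{l:sign}
There are $\delta\in(0,1/2)$ and $T>0$ with the following property. Let $\lambda>0$, $m>0$ and $w=u-\lambda v$. Suppose that $w\ge-m$ in $\Omega\cap B(z,3r)$, and that $w\ge Tm$ at those points of $\Omega\cap B(z,3r)$ where $d\ge\delta r$. Then $w\ge0$ in $\Omega\cap B(z,r)$.
\end{lemma}
\pf Fix $y\in\partial\Omega\cap B(z,2r)$. For $0<\rho\le r$ and $m'>0$, let $S(\rho,m')$ be the statement
$$
w\ge-m'\ \hbox{ in }\Omega\cap B(y,\rho),\qquad w\ge Tm'\ \hbox{ in }\Omega\cap B(y,\rho)\cap\{d\ge\delta\rho\}.
$$
We shall find $q\in(0,1)$ such that $S(\rho,m')$ implies $S(\rho/2,qm')$. Assume $S(\rho,m')$ and $\delta\le1/(8M)$.

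Let $x\in\Omega\cap B(y,\rho/2)$ with $\delta\rho/2\le d(x)<\delta\rho$. By (G2), there is a curve of length $M\delta\rho$ from $x$ to a point where $d\ge\delta\rho$. It lies in $B(y,5\rho/8)$, and $d\ge\delta\rho/(2M+2)$ along it. By (\ref{e:whit}), we may apply Proposition \ref{p:harnack} to $u+m'$ and $\lambda v$ on a chain of balls along this curve. These balls lie in $B(y,\rho)$, and their number is bounded independently of $\delta$. Hence
$$
w(x)+m'\ge c_3Tm',
$$
where $c_3\in(0,1)$ does not depend on $\delta$ or $T$. Take $T=2/c_3$ and $q=c_3/2$. Then $w(x)\ge Tqm'$. The same bound is immediate when $d(x)\ge\delta\rho$. This is the second half of $S(\rho/2,qm')$.

For the first half, put $m(s)=\sup_{\Omega\cap B(y,s)}w^-$. If $x\in\Omega\cap B(y,\rho)$ and $w(x)<0$, then $d(x)<\delta\rho$. Apply Lemma \ref{l:decay}, with radius $\delta\rho$, at a boundary point nearest to $x$. We get
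$$
m(s)\le\theta\,m(s+3\delta\rho)\qquad\hbox{whenever }s+3\delta\rho\le\rho .
$$
So $m(\rho/2)\le\theta^{\lfloor1/(6\delta)\rfloor}m'\le qm'$, provided $\delta$ is small.

The hypothesis gives $S(r,m)$. Hence $S(2^{-k}r,q^km)$ holds for all $k\ge0$. Now let $x\in\Omega\cap B(z,r)$. Take $y$ to be a boundary point nearest to $x$, and choose $k$ with $2^{-k-1}r\le d(x)<2^{-k}r$. Then $S(2^{-k}r,q^km)$ gives $w(x)>0$. \qed

{\it Proof of Theorem \ref{t:low}.} Put $t=u(a_0)/v(a_0)-\lambda$. We may assume $t>0$. By (G1), each point of $\Omega\cap B(z,3r)\cap\{d\ge\delta r\}$ is joined to $a_0$ by a curve in $B(z,5Mr)$, of length at most $4Mr$, on which $d\ge cr$. So (\ref{e:whit}) and Proposition \ref{p:harnack} give
$$
u-\lambda v\ge c_4t\,v(a_0)\qquad\hbox{in }\Omega\cap B(z,3r)\cap\{d\ge\delta r\}.
$$
By Lemma \ref{l:carl} and the Harnack inequality, $v\le C_5v(a_0)$ in $\Omega\cap B(z,3r)$. Set
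$$
\kappa=\frac{c_4}{(T+1)C_5},\qquad w=u-(\lambda+\kappa t)v,\qquad m=\kappa C_5t\,v(a_0).
$$
Then $w\ge-m$ in $\Omega\cap B(z,3r)$, and $w\ge(T+1)m-m=Tm$ at those points of this set where $d\ge\delta r$. By Lemma \ref{l:sign}, $w\ge0$ in $\Omega\cap B(z,r)$. This is the assertion, with $c=\min\{\kappa,1/2\}$. \qed

\section{Proof of Theorem \ref{t:uc}}

{\it Proof of Theorem \ref{t:uc}.} (1) and (2). The first inequality of (\ref{e:doub}) is Proposition \ref{p:doub}. If the hypothesis of that proposition holds for $r$, it holds for every radius in $[r,1]$. Choose $j\ge0$ with $1\le2^jr<2$. In the notation of the proposition,
$$
\int_{B(0,1)}|\nabla u|^p\le H(2)\le e^{CN}H(2^jr)\le e^{CN(j+1)}H(r).
$$
Since $j+1\le\log_2(4/r)$, the second inequality of (\ref{e:doub}) follows.

In case (1), this inequality holds for all $r\le1$. By (\ref{e:sup}), $\sup_{B(x,2r)}|u-u(x)|$ is then bounded below by a constant multiple of a power of $r$. So $u-u(x)$ vanishes to finite order at $x$. By Lemma \ref{l:log}, $\log|\nabla u|$ is locally integrable in $B(0,1)$, so the critical set has measure zero.

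(3) We may assume $|p-2|N\le c_1$. It is enough to show that the relatively closed set $\{u=v\}$ is open in $B(0,1)$. Let $x$ be a point of this set. Subtracting a constant, we may assume $u(x)=v(x)=0$. For $f\in\{u,v\}$, put
$$
S_f(t)=\sup_{B(x,t)}|f|,\qquad G_f(t)=t\,(|\nabla f|^p)_{B(x,t)}^{1/p}.
$$
By (\ref{e:sup}), $G_f(t)\le CS_f(2t)$ and $S_f(t)\le CG_f(2t)$. The functions $v+S_u(2t)$ and $S_v(2t)-u$ are nonnegative in $B(x,2t)$. So the Harnack inequality gives
$$
S_v(t)\le CS_u(2t),\qquad S_u(t)\le CS_v(2t).
$$
Fix $s>0$ with $\overline{B(x,48s)}\subset B(0,1)$. These inequalities and part (1) yield
$$
G_v(6s)\le CG_u(48s)\le e^{CN}G_u(s/8),\qquad 0<G_u(s/8)\le CG_v(s).
$$
Hence $v\in\cI_{CN}(x,s)$. Also $u\in\cI_{CN}(x,s)$, by part (1). If $|p-2|$ is small in terms of $n$ and $N$, Proposition \ref{p:harnack} applies to $v-u$. It gives $u=v$ in $B(x,s/2)$. \qed

\section{Proof of Theorem \ref{t:bd}}

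{\it Proof of Theorem \ref{t:bd}.} Write $h=\log(u/v)$. We start with an observation used in both parts. Let $F\subset G$ be sets, $a_0\in G$ and $c\in(0,1)$. Suppose that for every $\lambda\ge0$,
\begin{equation}\label{e:imp}
u\ge\lambda v\ \hbox{ on }G\quad\Longrightarrow\quad\frac uv-\lambda\ge c\Big(\frac{u(a_0)}{v(a_0)}-\lambda\Big)\ \hbox{ on }F,
\end{equation}
and that the same holds with $u$ and $v$ interchanged. We claim that
\begin{equation}\label{e:osc}
\osc_Fh\le2\log(1/c)\qquad\hbox{and}\qquad\osc_Fh\le(1-c)\osc_Gh .
\end{equation}
To see this, normalize so that $u(a_0)=v(a_0)$, and take $\lambda=\inf_Gu/v$. Then on $F$,
$$
u/v\ge(1-c)\lambda+c\ge\max\{c,\lambda^{1-c}\}.
$$
The corresponding bound for $v/u$ completes the proof of (\ref{e:osc}).

(1) Take $\Lambda_*=5\Lambda$, and let $y\in\partial\Omega\cap B(z,2r)$. Then $u,v\in\cP(y,3\Lambda r)$. By Theorem \ref{t:low}, (\ref{e:imp}) holds with $F=\Omega\cap B(y,s)$ and $G=\Omega\cap B(y,\Lambda s)$, for every $s\le3r$. Use the first inequality of (\ref{e:osc}) at $s=3r$, and then iterate the second. We get $\beta_0\in(0,1)$ such that
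$$
\osc_{\Omega\cap B(y,s)}h\le C(s/r)^{\beta_0},\qquad0<s\le3r .
$$
Let $x,x'\in\Omega\cap B(z,r)$ and $t=|x-x'|$. Taking $y$ nearest to $x$,
$$
|h(x)-h(x')|\le C\big((d(x)+t)/r\big)^{\beta_0}.
$$
If $t>d(x)/8$, this is at most $C(t/r)^{\beta_0}$. If $t\le d(x)/8$, Lemma \ref{l:std} also gives $|h(x)-h(x')|\le Ct/d(x)$. With $\beta=\beta_0/(1+\beta_0)$,
$$
\min\Big\{\frac t{d(x)},\Big(\frac{d(x)}r\Big)^{\beta_0}\Big\}\le\Big(\frac t{d(x)}\Big)^\beta\Big(\frac{d(x)}r\Big)^{\beta_0(1-\beta)}=\Big(\frac tr\Big)^\beta .
$$
This proves (1).

(2) Put $\Omega_s=\Omega\setminus B(z,s)$, and let $0<s<\diam\Omega/3$. Set $c_6=1/(24\Lambda M(M+1))$. We shall prove (\ref{e:imp}) with
$$
F=\Omega_s,\qquad G=\Omega_{c_6s/2},\qquad a_0=a_s(z),
$$
and with a constant $c$ independent of $s$. Suppose that $u\ge\lambda v$ on $G$. By the weak comparison principle, it is enough to prove the lower bound at points $x\in\Omega\cap\partial B(z,s)$.

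Let $r=s/(4\Lambda)$. If $d(x)<r$, let $y'$ be a boundary point nearest to $x$. The ball $B(y',\Lambda r)$ does not meet $B(z,s/2)$. So Theorem \ref{t:low} bounds $u/v-\lambda$ at $x$ from below by a constant times its value at $a_r(y')$. It therefore suffices to treat points $x'\in\Omega$ with
$$
|x'-z|\le2s,\qquad d(x')\ge r/(6M).
$$
By (G1), such a point is joined to $a_0$ by a curve of length at most $3Ms$ on which $d\ge c_6s$.

By (ii), there is a point outside $\overline\Omega$ whose distance from $z$ lies in $[s/M,s)$. The sphere about $z$ through this point is connected and meets $\Omega$. So it contains a point $y\in\partial\Omega$. Since $|y-z|\ge s/M$, we have $u,v\in\cP(y,s/M)$.

Apply Lemma \ref{l:anchor} at this point $y$, with $s/(M\Lambda_0)$ in place of $s$, and with a large $K=K(n,M)$. After decreasing $\eps$, we find that $u,v\in\cI_N(\xi,\rho)$ for every point $\xi$ of the curve. Here $N$ depends only on $n$ and $M$, and $cs\le\rho\le d(\xi)/24$. The balls $B(\xi,\rho)$ lie in $G$, because $d>c_6s/2$ on them. Decreasing $\eps$ once more, we may apply Proposition \ref{p:harnack} along the curve. Together with the Harnack inequality for $v$, it gives
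$$
u(x')-\lambda v(x')\ge c\big(u(a_0)-\lambda v(a_0)\big),\qquad v(x')\le Cv(a_0).
$$
This proves (\ref{e:imp}), and the same argument applies with $u$ and $v$ interchanged.

By (\ref{e:osc}), for every $j\ge1$,
$$
\osc_{\Omega_s}h\le(1-c)^j\osc_{\Omega_{(c_6/2)^js}}h\le2(1-c)^j\log(1/c).
$$
Letting $j\to\infty$ and then $s\to0$, we conclude that $h$ is constant in $\Omega$. \qed

\end{document}
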